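\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\instance}{(r,x,y,\phi,\tau,v,t,\chi)}
\newcommand{\PD}{\texttt{PauseAndDash}}
\newcommand{\dproj}{\mathit{dist}(\mathit{proj}_A,\mathit{proj}_B)}

\begin{document}

\title{\bf A Short Proof of Almost Universal\\ Anonymous Rendezvous in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two anonymous agents run the same deterministic algorithm in the plane, and must come within an unknown distance $r$ of each other and stop. They may differ in orientation, chirality, clock rate, speed and wake-up time, and these differences are all they have to break symmetry. Bouchard, Dieudonn\'e, Pelc and Petit determined the instances in which the agents can meet, gave one algorithm that solves all of them apart from two sets of measure zero, and showed that neither of these sets can be solved by one algorithm.

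We give a short, self-contained proof of these three results. The original algorithm combines four strategies, two of which call earlier rendezvous algorithms. Ours repeats a single step: go to a point, pause, make one straight move, and return. Its correctness rests on one chain of inequalities, common to all instances. We attach to each instance a number $g$, called its \emph{gap}, and show that the instance is feasible exactly when $g\le r$, and that our algorithm solves it whenever $g<r$.

\medskip
\noindent{\bf keywords:} rendezvous, anonymous agents, symmetry breaking, plane, simplified proof
\end{abstract}

\section{Introduction}

\subsection{The background and the problem}

In the \emph{rendezvous} problem, two mobile agents placed at different locations must find each other. The task is delicate when the agents have no names, run the same deterministic algorithm, and move in the empty plane. Two perfect copies that start together move in parallel forever. Real agents are seldom perfect copies, however: their compasses, clocks or speeds may disagree, and one may start before the other. An instance of the problem is \emph{feasible} if such discrepancies allow some algorithm, possibly tailored to that instance, to bring the agents together.

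Bouchard, Dieudonn\'e, Pelc and Petit \cite{BDPP} characterized the feasible instances and proved that a single algorithm solves almost all of them. Their proof treats different discrepancies by different methods. This paper answers the following question positively.

\begin{quotation}
\noindent Can one strategy, with one analysis, exploit every kind of discrepancy between the agents?
\end{quotation}

\subsection{The model}

We use the model of \cite{BDPP}. The agents are points of the plane. Each has a constant speed, a clock that starts when it wakes up, and a Cartesian coordinate system centered at its starting point. Its unit of length is the distance it covers in one unit of its own time, so each agent has speed $1$ in its private units.

An algorithm issues instructions of two kinds: go$(\mathit{dir},\ell)$, a straight move of length $\ell$ in direction $\mathit{dir}$, and wait$(z)$, a pause of duration $z$. An agent interprets them in its private system and units. We write move$(a)$ for the straight move with displacement vector $a$; it does nothing if $a=0$. An agent stays still before it wakes up and after it has exhausted its instructions. The agents see each other when their distance is at most the \emph{visibility radius} $r>0$, and seeing the other agent may interrupt an instruction. They receive no other information during the execution. \emph{Rendezvous} is achieved when they are within distance $r$ and neither moves again.

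Let $A$ be an agent that wakes up no later than the other one, $B$. We describe everything in the coordinates, units and time of $A$. An \emph{instance} is a tuple $\instance$, with the following meaning. Agent $B$ starts at $(x,y)$ and wakes up at time $t\ge0$. Its time unit is $\tau>0$ and its speed is $v>0$. Its $x$-axis is that of $A$ rotated by $\phi\in[0,2\pi)$. Finally, $\chi=1$ if the two systems have the same chirality, and $\chi=-1$ otherwise. The instance is \emph{synchronous} if $\tau=v=1$. An algorithm tailored to an instance receives the tuple as input, but the agents are never told which of them is $A$.

\subsection{Our results}

We reprove the three results of \cite{BDPP}: the characterization of feasible instances (Theorem~\ref{th:charac}), the existence of one algorithm for all feasible instances outside two exception sets $S_1$ and $S_2$ (Theorem~\ref{th:algo}), and the impossibility of one algorithm for either exception set (Theorem~\ref{th:impo}). We use no result from the literature.

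In \cite{BDPP}, Theorem~\ref{th:algo} is witnessed by an algorithm with four blocks, one for each of four types of instances. Two blocks call the algorithms of \cite{CGKK} and \cite{PY2} and rely on their correctness. The other two are analyzed through ten claims involving trigonometric and timing estimates. The characterization needs two further algorithms, one for $S_1$ and one for $S_2$.

We witness the theorem by a different algorithm, \PD, which solves the same instances in the same model. Like the original, it uses only rational distances and rational multiples of $\pi$ as angles. It has a single block, and Lemma~\ref{lem:main} analyzes it for all instances at once. The same lemma supplies the tailored algorithms for $S_1$ and $S_2$. The only case distinction is an elementary computation of the image of a $2\times2$ matrix, which translates the condition $g\le r$ into the conditions of \cite{BDPP}. The three theorems assert no bound on the meeting time, and our algorithm is slow (see Section~\ref{sec:conclu}).

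\subsection{Related work}

Randomized rendezvous is the subject of the book \cite{AG}, and deterministic rendezvous is surveyed in \cite{Pe}. For anonymous agents in graphs, delays were used to break symmetry in \cite{PY}. Recent work on anonymous agents includes models in which they leave footprints in a graph \cite{Das} or carry pebbles in the plane \cite{BP}. We know of no proof of the theorems considered here other than that of \cite{BDPP}.

Besides \cite{BDPP}, the closest papers are \cite{CGKK} and \cite{PY2}, and we borrow ideas from all three. Czyzowicz, G\k{a}sieniec, Killick and Kranakis \cite{CGKK} studied agents with unknown attributes that wake up simultaneously. For equal clocks, they viewed the relative motion of the agents as a linear image of their common trajectory; this is the role of the map $I-M$ below. Pelc and Yadav \cite{PY2} studied agents that differ only in their starting points and wake-up times. In their algorithm the earlier agent leaves along a ray while the later one is still pausing at its starting point. Long pauses that let a faster clock overtake a slower one appear in \cite{CGKK,BDPP}, and the idea of first moving close to the axis of symmetry when chiralities differ is from \cite{BDPP}. Running through a countable list of guesses regardless of cost is a familiar device, used for rendezvous in \cite{CLP}. Our two negative arguments are those of \cite{PY2,BDPP}, each written once for both chiralities.

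Our contribution is the observation that a pause at a suitable point, followed by one straight move, replaces all the separate strategies, together with the notion of gap that makes the analysis uniform.

\section{Terminology and preliminaries}\label{sec:prelim}

Put $p=(x,y)$. As in \cite{BDPP} we assume $|p|>r$, since otherwise the agents meet without moving. The \emph{canonical line} of an instance is the line of inclination $\phi/2$ through the midpoint of the two starting points. The orthogonal projections of these points on it are denoted by $\mathit{proj}_A$ and $\mathit{proj}_B$.

If $\tau<1$, we exchange the names of the agents and describe the instance from the viewpoint of the new agent $A$. This replaces $\tau$ by $1/\tau$ and $t$ by $-t/\tau$, and it affects only non-synchronous instances, which remain non-synchronous. Hence we may assume in all proofs that
\[
\text{either}\quad \tau=1 \text{ and } t\ge0,\qquad\text{or}\quad \tau>1 \text{ and $t$ is an arbitrary real.}
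\]

The point with private coordinates $z$ for agent $B$ is $p+Mz$, where $M=\tau vQ$ and $Q$ is a linear isometry. If $\chi=1$, then $Q$ is the rotation by $\phi$. If $\chi=-1$, then $Q$ is the reflection in the line of inclination $\phi/2$ through the origin.

Fix an algorithm. Its \emph{solo trajectory} $f(u)$ is the private position, at private time $u$, of an agent that never sees the other one; we set $f(u)=0$ for $u\le0$. It is the same function for both agents, it consists of countably many straight moves and pauses, and $|f(u)-f(u')|\le|u-u'|$. Up to the first moment at which the agents are within distance $r$, their positions at time $s$ are
\[
A(s)=f(s),\qquad B(s)=p+Mf\Big(\frac{s-t}{\tau}\Big).
\]
We use these formulas to define $A(s)$ and $B(s)$ for all $s$, and call $s$ a \emph{contact} if $|B(s)-A(s)|\le r$. Without a contact there is no rendezvous. Conversely, if there is a contact then by continuity there is a first one, and an algorithm that stops on sight achieves rendezvous at that time. (An agent still asleep at that time sees the other upon waking and never moves.)

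\begin{definition}[Gap]
For $a,b\in\R^2$, let
\[
\Delta(a,b)=|p+Ma-(a+b)|
\]
be the distance between the agents when $B$ is at its private point $a$ and $A$ is at $a+b$. Let $K$ be the disc $\{b:|b|\le t\}$ if $\tau=1$, and the whole plane if $\tau>1$. The \emph{gap} of the instance is
\[
g=\min\{\Delta(a,b): a\in\R^2,\ b\in K\}.
\]
\end{definition}

\begin{lemma}\label{lem:gap}
The minimum defining $g$ is attained, and
\[
g=\begin{cases}
\max\{0,\ |p|-t\} & \text{if the instance is synchronous, $\chi=1$ and $\phi=0$,}\\
\max\{0,\ \dproj-t\} & \text{if the instance is synchronous and $\chi=-1$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
If $\tau>1$, then $\Delta(0,p)=0$. Let $\tau=1$, let $V$ be the image of the linear map $I-M$, and let $\delta$ be the distance from $p$ to $V$. We have $\Delta(a,b)=|p-((I-M)a+b)|$, and the points $(I-M)a+b$ with $|b|\le t$ are exactly the points within distance $t$ of $V$. So the minimum is attained and equals $\max\{0,\delta-t\}$.

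In the first case $M=I$, so $V=\{0\}$ and $\delta=|p|$. In the second case $M$ is a reflection and $V$ is the line through the origin perpendicular to its mirror, hence to the canonical line, so $\delta=\dproj$. Otherwise, $M$ either multiplies lengths by $v\ne1$ or is a nontrivial rotation. It then fixes no nonzero vector, so $V=\R^2$ and $\delta=0$.
\end{proof}

\section{Feasible Instances and an Almost Universal Algorithm}

In this section we prove the following two theorems.

\begin{theorem}\label{th:charac}
An instance $\instance$ is feasible if and only if it is non-synchronous or satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\chi=1$ and $\phi\ne0$;
\item[(b)] $\chi=1$, $\phi=0$ and $t\ge|p|-r$;
\item[(c)] $\chi=-1$ and $t\ge\dproj-r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:algo}
There is a single algorithm, taking no input, that achieves rendezvous for every instance that is non-synchronous, or satisfies (a), or satisfies (b) or (c) with strict inequality.
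\end{theorem}

Since $r>0$, Lemma~\ref{lem:gap} shows that the instances listed in Theorem~\ref{th:charac} are exactly those with $g\le r$, and the instances listed in Theorem~\ref{th:algo} are exactly those with $g<r$. We prove the theorems in this form, beginning with the second.

\subsection{Algorithm \PD{} and proof of Theorem~\ref{th:algo}}

\subsubsection{Intuition}

Suppose that each agent goes to its private point $a$, pauses there for a long time, and then dashes along a vector $b$. Agent $A$ ends its pause first. If it also ends its dash before $B$ sets off, then at that moment the agents are at distance $\Delta(a,b)$. With equal clocks, the head start of $A$ is $t$, so this happens for every $|b|\le t$. With unequal clocks, the head start grows without bound, so it eventually happens for every $b$. In both cases the usable dashes are the vectors of $K$. The agents do not know which pair $(a,b)$ is good, so they try a dense set of pairs, each infinitely often, with longer and longer pauses.

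\subsubsection{Algorithm}

Algorithm~\ref{alg} is parametrized by a sequence $\sigma=((a_n,b_n))_{n\ge1}$ of pairs of vectors. We call the $n$th iteration of its loop \emph{phase} $n$. Every phase begins and ends at the starting point of the agent. The numbers $T_n$ and $U_n$ are private times determined by $\sigma$, so they are the same for both agents.

\begin{algorithm}[ht]
\caption{\PD$(\sigma)$. The agent stops forever as soon as it sees the other one.}\label{alg}
\begin{algorithmic}[1]
\For{$n=1,2,3,\dots$}
\State move$(a_n)$
\State $T_n\gets$ the current reading of the clock; \ $U_n\gets n(T_n+1)$
\State wait$(U_n-T_n)$ \Comment{pause until the clock shows $U_n$}
\State move$(b_n)$ \Comment{dash}
\State move$(-b_n)$; move$(-a_n)$ \Comment{return}
\EndFor
\end{algorithmic}
\end{algorithm}

Let $D$ be the countable set of vectors whose length is rational and whose direction is a rational multiple of $\pi$, including the zero vector. Fix an effective enumeration $d_1,d_2,\dots$ of $D$, and let $\sigma^*$ list all pairs in $\{d_1,\dots,d_k\}^2$, successively for $k=1,2,\dots$. Every pair in $D\times D$ occurs infinitely often in $\sigma^*$. Our almost universal algorithm is \PD$(\sigma^*)$.

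\subsubsection{Correctness}

\begin{lemma}\label{lem:main}
Suppose that a pair $(a,b)$ with $b\in K$ and $\Delta(a,b)\le r$ occurs infinitely often in $\sigma$. Then \PD$(\sigma)$ achieves rendezvous.
\end{lemma}

\begin{proof}
Choose $n$ with $(a_n,b_n)=(a,b)$, so large that
\[
n\ge\max\{t,\tau\}\qquad\text{and}\qquad |b|\le t+(\tau-1)n .
\]
The second condition holds for all $n$ if $\tau=1$, because $b\in K$, and for all large $n$ if $\tau>1$. The solo trajectory equals $a$ throughout $[T_n,U_n]$, and equals $a+b$ at time $s=U_n+|b|$. By the choice of $n$, and since $U_n\ge n$,
\[
t+\tau T_n\ \le\ n+nT_n\ =\ U_n\ \le\ s\ \le\ U_n+t+(\tau-1)U_n\ =\ t+\tau U_n .
\]
Thus $(s-t)/\tau\in[T_n,U_n]$. It follows that $B(s)=p+Ma$, while $A(s)=a+b$. Hence $|B(s)-A(s)|=\Delta(a,b)\le r$, and $s$ is a contact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algo}]
If $g<r$, then $\Delta(a,b)<r$ for some $a\in\R^2$ and $b\in K$. The function $\Delta$ is continuous, $D$ is dense in $\R^2$, and $D\cap K$ is dense in $K$ (also when $K=\{0\}$). So we may take $a\in D$ and $b\in D\cap K$. This pair occurs infinitely often in $\sigma^*$, and Lemma~\ref{lem:main} applies.
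\end{proof}

\subsection{Proof of Theorem~\ref{th:charac}}

Suppose that $g\le r$. Fix a pair $(a,b)$ attaining the minimum in the definition of $g$, and let $\sigma$ repeat this pair forever. The sequence depends only on the instance, so the agents can use it without knowing which of them is $A$. By Lemma~\ref{lem:main}, \PD$(\sigma)$ achieves rendezvous.

Suppose that $g>r$. Then $\tau=1$ by Lemma~\ref{lem:gap}. For any algorithm and any time $s$, put $a=f(s-t)$ and $b=f(s)-f(s-t)$. Then $|b|\le t$, so $b\in K$ and
\[
|B(s)-A(s)|=\Delta(a,b)\ge g>r .
\]
There is no contact, and the instance is not feasible. \qed

\section{What Is Left Out}

The feasible instances not covered by Theorem~\ref{th:algo} are those with $g=r$. They are synchronous, and form two sets:
\begin{itemize}
\item $S_1$, where $\chi=1$, $\phi=0$ and $t=|p|-r$;
\item $S_2$, where $\chi=-1$ and $t=\dproj-r$.
\end{itemize}
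For a given chirality, an instance has seven real parameters, and all instances with $\tau\ne1$ are feasible. In contrast, $S_1$ is the graph of a continuous function of the three parameters $r,x,y$, and $S_2$ is the graph of a continuous function of the four parameters $r,x,y,\phi$. Both lie in the subspace $\tau=v=1$ and have Lebesgue measure zero. Small as they are, no algorithm covers either of them.

\begin{theorem}\label{th:impo}
Every algorithm fails to achieve rendezvous for some instance in $S_1$ and for some instance in $S_2$.
\end{theorem}

\begin{proof}
The solo trajectory $f$ of the algorithm has countably many straight moves. Choose $\theta\in[0,\pi)$ such that none of them is parallel to $e=(\cos\theta,\sin\theta)$. Consider the two synchronous instances with $r=t=1$ and $p=2e$, in which $(\chi,\phi)$ is $(1,0)$ and $(-1,2\theta)$, respectively. The first is in $S_1$ and the second is in $S_2$. In both, $M$ is an isometry fixing $e$, so $\langle Ma-a,e\rangle=0$ for all $a$.

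Suppose that $s$ is a contact in one of these instances, and put $a=f(s-1)$ and $b=f(s)-f(s-1)$. Then
\[
1\ \ge\ |B(s)-A(s)|\ \ge\ \langle p+Ma-a-b,\,e\rangle\ =\ 2-\langle b,e\rangle .
\]
So the solo trajectory advances by at least $1$ in direction $e$ during one unit of time. At speed $1$, this is possible only by moving straight in direction $e$, contrary to the choice of $\theta$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

The conclusion of \cite{BDPP} extends the results to agents with different visibility radii $r_1\ge r_2$, with $r_1$ in place of $r$ in all conditions, and with rendezvous requiring distance at most $r_2$. Our proofs give this extension too. The negative arguments show that neither agent ever sees the other. On the positive side, both agents are awake at the contact found in Lemma~\ref{lem:main}, so the agent with radius $r_1$ has stopped by then. If the other one has not stopped, it goes on to visit every point of its own copy of the dense set $D$, and so comes within distance $r_2$. For a tailored algorithm, one interleaves the constant sequence with $\sigma^*$.

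The simplicity of \PD{} is paid for in time. Since $U_n\ge n!$, it may be far slower than the algorithm of \cite{BDPP}. It would be interesting to know whether an equally short proof can give a meeting time polynomial in the natural parameters of the instance, such as $|p|$, $t$ and $1/(r-g)$, when the remaining attributes are fixed.

\end{document}
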